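\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\caE}{\mathcal{E}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Cpx}{\mathrm{Cpx}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\El}{\mathrm{El}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the comparison theorem for Grothendieck-Witt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

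\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Spitzweck's theorem that over a commutative ring containing $1/2$ the classical and the infinity categorical Grothendieck-Witt spaces agree, for all shifts and twists of the duality. The hermitian and the non-hermitian half of the comparison both follow from one explicit homotopy, obtained by adding a contractible cone to a complex.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we reprove the comparison theorem \cite[Theorem 4.2]{spitzweck}. Let $R$ be a commutative ring in which $2$ is a unit, $L$ an invertible $R$-module and $N$ an integer. The theorem says that the natural map
$$\GW(\Cpx^b(\caP_R),N,L) \to \GW(\Perf(R),N,L)$$
is an equivalence. The source is Schlichting's space \cite{schlichting}, built from sets of strictly symmetric forms on complexes. The target is built from spaces of homotopy coherent forms.

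The proof in \cite{spitzweck} passes from sets to spaces by means of the Dwyer-Kan calculus of fractions, cosimplicial resolutions and a chain of cofinality arguments. The closest later work is \cite[Appendix B.2]{nine}, which uses the localization theory of categories of fibrant objects \cite{cisinski} and the category of trivial deflations onto a given object. Marlowe and Schlichting \cite{ms} extend that approach to complicial exact form categories, with no hypothesis on $2$. Both of these works cover more general exact categories than the theorem considered here.

We replace the calculus of fractions, the resolutions and the cofinality arguments by the following observation. A simplex in the Dold-Kan space of a complex of homomorphisms is a chain map together with a list of homogeneous maps, and the list satisfies no equation involving the differential. So it can be pulled back along maps which ignore the differential. On the cylinder of a complex there is such a map which is the identity at one end and zero at the other. This deforms the list to zero, functorially (Proposition \ref{cylinder}). In section \ref{comparison} we apply this to maps into a fixed object to get the non-hermitian comparison, which we therefore need not quote, and to forms to get the hermitian one.

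From \cite{spitzweck} we keep the plan of working in each degree of the $S_\bullet$-construction, fiberwise over the space of objects, and of using $1/2$ to identify fixed points with homotopy fixed points. Treating a simplicial enrichment one degree at a time is also an old device, see e.g.\ the proof of \cite[Proposition 1.3.4.7]{ha}. What seems to be new is Proposition \ref{cylinder} and its application to forms.

\section{Recollections and preliminaries}
\label{prelim}

Sets and simplicial sets are regarded as spaces, and colimits and fibers of spaces are meant in the $\infty$-categorical sense. For an $\infty$-category $D$ we write $|D|$ for its realization and $D^\sim$ for its core groupoid.

\paragraph{The Dold-Kan functor.}
For a complex $K$ of abelian groups let $Z_0K$ be the group of $0$-cycles, and let $\Gamma K$ be the simplicial abelian group associated with $\cdots \to K_2 \to K_1 \to Z_0K$. Naturally in $K$ we have
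\begin{equation}
\label{dk}
(\Gamma K)_m = Z_0K \oplus \bigoplus_{[m] \twoheadrightarrow [k],\ k>0} K_k,
\end{equation}
where the first summand consists of the degeneracies of the vertices. The functor $\Gamma$ preserves limits and homotopy limits, and it takes surjections to Kan fibrations (see \cite[\S III.2]{gj}). If $C_2$ acts on a complex $K$ of $\ZZ[1/2]$-modules, then the natural map
\begin{equation}
\label{half}
\Gamma(K^{C_2}) \to (\Gamma K)^{hC_2}
\end{equation}
is an equivalence, because $\ZZ[1/2]$ is a projective $\ZZ[1/2][C_2]$-module.

\paragraph{Local systems.}
Let $W$ be a small category and $F$ a presheaf of spaces on $W$. Then $\colim F \simeq |\El(F)|$, where $\El(F) \to W$ is the associated right fibration \cite[Corollary 3.3.4.6]{htt}. For a presheaf of sets this is the category of elements: its objects are the pairs $(X,a)$ with $a \in F(X)$, and a morphism $(X,a) \to (X',a')$ is a map $f \colon X \to X'$ with $f^*a'=a$.

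We call a map of presheaves a \emph{colimit equivalence} if it induces an equivalence on colimits. If a disjoint union of two maps is a colimit equivalence, then so is each of the two.

A \emph{local system} is a presheaf which sends all maps in $W$ to equivalences. Taking colimits is an equivalence from local systems to spaces over $|W|$, with inverse given by taking fibers (see \cite[Theorem 2.2.1.2]{htt}, and the lemma in the proof of Theorem B in \cite[\S 1]{quillen}). For any presheaf $F$ let $F^\loc$ be the local system of fibers of $\colim F \to |W|$. Thus the functor $(-)^\loc$ inverts colimit equivalences, and the natural map $F \to F^\loc$ is an equivalence when $F$ is a local system.

\paragraph{Hermitian objects.}
Let $D$ be an $\infty$-category with duality. We write $D_h$ for its $\infty$-category of lax hermitian objects \cite[\S 11]{hls}. The functor $D_h \to D$ is obtained from the twisted arrow fibration $\Tw(D) \to D \times D^\op$ by taking homotopy $C_2$-fixed points. In other words $X \mapsto \map_D(X,X^\vee)$ is a presheaf of $C_2$-spaces, and $D_h \to D$ is the right fibration associated with
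$$X \mapsto \map_D(X,X^\vee)^{hC_2}.$$
All of this is natural in duality preserving functors. For an ordinary category $D_h$ is the category of symmetric forms used in \cite{schlichting}, and for an $\infty$-groupoid it is the space $D^{hC_2}$.

\section{The $S_\bullet$-construction}
\label{sdot}

Let $R$ be a commutative ring and $\caE=\Cpx^b(\caP_R)$ the category of bounded complexes of finitely generated projective $R$-modules. Applying $\Gamma$ to the complexes of homomorphisms gives a simplicial category $\caE_\Delta$. We use its coherent nerve as our model for $\Perf(R)$, the localization of $\caE$ at the quasi-isomorphisms \cite[Propositions 1.3.1.17 and 1.3.4.5]{ha}.

Fix $n \ge 0$. Let $A=S_n(\caE)$ be the category of functors $X \colon \Ar([n]) \to \caE$ for which $X_{i,i}=0$ and all sequences
$$0 \to X_{i,j} \to X_{i,k} \to X_{j,k} \to 0 \qquad (i \le j \le k)$$
are exact. Let $W=W_n \subset A$ be the subcategory of objectwise quasi-isomorphisms. Let $C=S_n(\Perf(R))$ be the full subcategory of $\Fun(\Ar([n]),\Perf(R))$ defined in the same way with cofiber sequences. We have a functor
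$$\gamma \colon A \to C,$$
and a map $f$ of $A$ lies in $W$ if and only if $\gamma f$ is an equivalence.

For $X,Y \in A$ let $\uHom(X,Y)$ be the complex which in degree $k$ consists of the degree $k$ natural transformations between the underlying diagrams of graded modules. So $\Hom_A(X,Y)=Z_0\uHom(X,Y)$. Arbitrary elements of $\uHom(X,Y)_0$ will be called \emph{graded maps}.

We first recall why these complexes compute the mapping spaces of $C$.

\begin{proposition}
\label{model}
The functor $\gamma$ is essentially surjective. Naturally in $X,Y \in A$, the map $\Hom_A(X,Y) \to \map_C(\gamma X,\gamma Y)$ identifies with the inclusion of the vertices into $\Gamma\uHom(X,Y)$.
\end{proposition}

\begin{proof}
Let $A_\Delta$ be the simplicial category with mapping spaces $\Gamma\uHom(X,Y)$. Evaluation is a simplicial functor $A_\Delta \times \Ar([n]) \to \caE_\Delta$, so $\gamma$ extends to a functor $\bar\gamma$ on the coherent nerve of $A_\Delta$. It suffices to show that $\bar\gamma$ is an equivalence. This is clear for $n=0$.

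For $n \ge 1$ put $X_i=X_{0,i}$. Restriction to $X_1 \to \cdots \to X_n$ is an equivalence $C \to \Fun([n-1],\Perf(R))$, the remaining entries being cofibers \cite[Lemma 1.2.2.4]{ha}. Since the inclusion of the spine of a simplex is inner anodyne, an object of $C$ is determined by a string of $n-1$ chain maps. Using mapping cylinders we replace these successively by degreewise split injections. Choosing quotients we get a preimage in $A$.

The same description shows that $\map_C(\gamma X,\gamma Y)$ is the homotopy limit of the diagram obtained by applying $\Gamma$ to
$$\uHom(X_1,Y_1) \to \uHom(X_1,Y_2) \leftarrow \uHom(X_2,Y_2) \to \cdots \leftarrow \uHom(X_n,Y_n).$$
The strict limit is $\Gamma\uHom(X,Y)$, as $X_{i,j} \cong X_j/X_i$, and $\bar\gamma$ induces the canonical map from the limit to the homotopy limit. The arrows pointing left are surjective, because $X_i \to X_{i+1}$ is degreewise split injective. So $\Gamma$ takes them to Kan fibrations, and the canonical map is an equivalence.
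\end{proof}

The next statement is the heart of the proof. Note that $Q$ need not be additive.

\begin{proposition}
\label{cylinder}
Let $Q$ be a presheaf of complexes of abelian groups on $W$. Suppose that for each $k>0$ the functor $X \mapsto Q(X)_k$ extends to a contravariant functor on graded maps, in such a way that zero maps act by zero. Then the inclusion $Z_0Q \to \Gamma Q$ is a colimit equivalence.
\end{proposition}

\begin{proof}
For $X \in A$ let $TX \in A$ be the direct sum of $X$ and the cone of $\id_X$. Explicitly, at each object of $\Ar([n])$,
$$(TX)_k = X_k \oplus X_k \oplus X_{k-1}, \qquad d(x,y,z)=(dx,\ dy+z,\ -dz),$$
where subscripts now denote chain degrees. Define $i_0,i_1 \colon X \to TX$ and $p,q \colon TX \to X$, naturally in $X$, by
$$i_0(x)=(x,0,0), \quad i_1(x)=(x,x,0), \quad p(x,y,z)=x, \quad q(x,y,z)=y.$$
Then
\begin{equation}
\label{relations}
p\,i_0=p\,i_1=\id, \qquad q\,i_0=0, \qquad q\,i_1=\id.
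\end{equation}
The cone is contractible, so $p$, $i_0$ and $i_1$ lie in $W$, and $T$ preserves $W$. The map $q$ is only a graded map.

As a presheaf of spaces $\Gamma Q$ is the colimit over $\Delta^\op$ of the presheaves of sets $(\Gamma Q)_m$. Since colimits commute with each other, it is enough to prove that $Z_0Q \to (\Gamma Q)_m$ is a colimit equivalence for each $m$. By (\ref{dk}) we have $(\Gamma Q)_m=Z_0Q \oplus V$, where graded maps act on $V$. On categories of elements our map is
$$s \colon \El(Z_0Q) \to \El(Z_0Q \oplus V), \qquad (X,a) \mapsto (X,a,0).$$
It has the retraction $r(X,a,v)=(X,a)$. By naturality of $p$ and $q$ the formulas
$$\Theta(X,a,v)=(TX,\ p^*a,\ q^*v), \qquad \Theta(f)=Tf$$
define an endofunctor of $\El(Z_0Q \oplus V)$. By (\ref{relations}) we have natural transformations
$$(X,a,0) \overset{i_0}{\longrightarrow} \Theta(X,a,v) \overset{i_1}{\longleftarrow} (X,a,v).$$
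Hence $|sr| \simeq |\Theta| \simeq \id$, and $|s|$ is an equivalence.
\end{proof}

\section{The comparison}
\label{comparison}

Let $L$ be an invertible $R$-module and $N \in \ZZ$. We recall the definition of the comparison map from \cite[\S\S 3 and 4]{spitzweck}. Both $\caE$ and $\Perf(R)$ are given the duality with values in $L[N]$, and $\caE \to \Perf(R)$ is a duality preserving functor. On diagrams one puts $(X^\vee)_{i,j}=(X_{n-j,n-i})^\vee$. Then $\gamma \colon A \to C$ and its restriction $W \to C^\sim$ preserve the dualities. This gives a commutative square
\begin{equation}
\label{square}
\vcenter{\xymatrix{|(W_{2m+1})_h| \ar[r] \ar[d] & |W_m| \ar[d] \\
(S_{2m+1}(\Perf(R))^\sim)_h \ar[r] & S_m(\Perf(R))^\sim}}
\end{equation}
which is simplicial in $[m]$. Here $[2m+1]$ stands for $[m]^\op * [m]$, and the horizontal maps forget the form and restrict along $[m] \subset [m]^\op * [m]$. After realization, the fiber over $0$ of the upper row is by definition $\GW(\Cpx^b(\caP_R),N,L)$, and that of the lower row is $\GW(\Perf(R),N,L)$. The comparison map is the induced map of fibers.

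\begin{theorem}[Spitzweck]
Suppose that $2$ is a unit in $R$. Then for all $L$ and $N$ the comparison map
$$\GW(\Cpx^b(\caP_R),N,L) \to \GW(\Perf(R),N,L)$$
is an equivalence.
\end{theorem}

\begin{proof}
By Lemmas \ref{objects} and \ref{forms} below, both vertical maps in (\ref{square}) are equivalences for every $m$.
\end{proof}

We fix $n$ again and use the notation of section \ref{sdot}.

\begin{lemma}
\label{objects}
The functor $\gamma$ induces an equivalence $|W| \to C^\sim$.
\end{lemma}

\begin{proof}
Let $Y \in A$. Proposition \ref{cylinder} for $Q=\uHom(-,Y)$ and Proposition \ref{model} show that the map $\Hom_A(-,Y) \to \map_C(\gamma(-),\gamma Y)$ of presheaves on $W$ is a colimit equivalence. By the two-out-of-three property each side is the disjoint union of two subpresheaves: the maps which are invertible in $C$, and the others. So
$$\Hom_W(-,Y) \to \map_{C^\sim}(\gamma(-),\gamma Y)$$
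is a colimit equivalence too. The source has colimit $|W_{/Y}|$, which is contractible. The target is the local system of fibers of $|W| \times_{C^\sim} \{\gamma Y\} \to |W|$, so its colimit is the fiber of $|W| \to C^\sim$ over $\gamma Y$. Since $\gamma$ is essentially surjective, all fibers of $|W| \to C^\sim$ are contractible.
\end{proof}

\begin{lemma}
\label{forms}
Suppose that $2$ is a unit in $R$. Then $\gamma$ induces an equivalence $|W_h| \to (C^\sim)_h$.
\end{lemma}

\begin{proof}
Consider on $W$ the presheaves
$$B(X)=\uHom(X,X^\vee), \qquad M(X)=\map_C(\gamma X,(\gamma X)^\vee).$$
An element of $B(X)_k$ is a compatible family of pairings $X_{i,j} \otimes X_{n-j,n-i} \to L[N]$ of degree $k$. The symmetry of the tensor product defines a $C_2$-action on the complex $B(X)$, which on $Z_0B(X)=\Hom_A(X,X^\vee)$ is the action given by the duality. A graded map $f$ acts on pairings by precomposition with $f \otimes f$, and this commutes with the symmetry. Therefore Proposition \ref{cylinder} applies to both $B$ and $B^{C_2}$.

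We have two maps of presheaves of $C_2$-spaces
$$\Gamma B \overset{\iota}{\longleftarrow} Z_0B \overset{u}{\longrightarrow} M,$$
where $\iota$ is the inclusion and $u$ is induced by the duality preserving functor $\gamma$. If we forget the actions, then Proposition \ref{model} and the natural equivalence $\gamma(X^\vee) \simeq (\gamma X)^\vee$ identify $u$ with $\iota$. So both targets are local systems, as $\gamma$ inverts $W$, and both maps are colimit equivalences, by Proposition \ref{cylinder} for $B$. Hence all arrows in
$$\Gamma B \longrightarrow (\Gamma B)^\loc \overset{\iota^\loc}{\longleftarrow} (Z_0B)^\loc \overset{u^\loc}{\longrightarrow} M^\loc \longleftarrow M$$
are equivalences. By naturality of $F \to F^\loc$ this is a diagram of presheaves of $C_2$-spaces under $Z_0B$. Thus $u$ and $\iota$ are also identified equivariantly.

Now take homotopy fixed points. By (\ref{half}), which is our only use of $1/2$, the map
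$$u^{hC_2} \colon (Z_0B)^{C_2} \to M^{hC_2}$$
identifies with the inclusion $Z_0(B^{C_2}) \to \Gamma(B^{C_2})$. This is a colimit equivalence by Proposition \ref{cylinder} for $B^{C_2}$. As in the previous proof we may restrict to the forms whose underlying map is invertible in $C$, and we obtain the colimit equivalence
$$\Hom_W(X,X^\vee)^{C_2} \to \map_{C^\sim}(\gamma X,(\gamma X)^\vee)^{hC_2} \qquad (X \in W).$$
The source has category of elements $W_h$. The target is the local system of fibers of $(C^\sim)_h \to C^\sim$, pulled back to $W$. Passing to colimits we find that the canonical map
$$|W_h| \to |W| \times_{C^\sim} (C^\sim)_h$$
is an equivalence. By Lemma \ref{objects} so is the projection from the right hand side to $(C^\sim)_h$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{nine}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle.
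Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity.
\emph{Acta Math.} 235 (2025), 149--400. arXiv:2009.07224.

\bibitem{cisinski}
D.-C.~Cisinski.
\emph{Higher categories and homotopical algebra}.
Cambridge University Press, 2019.

\bibitem{gj}
P.~G.~Goerss and J.~F.~Jardine.
\emph{Simplicial homotopy theory}.
Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{hls}
H.~Heine, A.~Lopez-Avila and M.~Spitzweck.
Infinity categories with duality and hermitian multiplicative infinite loop space machines.
Preprint, 2016.

\bibitem{ha}
J.~Lurie.
\emph{Higher algebra}. Version of September 2017.

\bibitem{htt}
J.~Lurie.
\emph{Higher topos theory}.
Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{ms}
D.~Marlowe and M.~Schlichting.
Higher $K$-theory of forms III: from chain complexes to derived categories.
arXiv:2411.09401.

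\bibitem{quillen}
D.~Quillen.
Higher algebraic $K$-theory I.
In \emph{Algebraic $K$-theory I}, Lecture Notes in Mathematics 341, Springer, 1973, 85--147.

\bibitem{schlichting}
M.~Schlichting.
The Mayer-Vietoris principle for Grothendieck-Witt groups of schemes.
\emph{Invent. Math.} 179 (2010), 349--433.

\bibitem{spitzweck}
M.~Spitzweck.
A Grothendieck-Witt space for stable infinity categories with duality.
arXiv:1610.10044.

\end{thebibliography}

\end{document}
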